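\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Xp}{\mbox{\boldmath $X$}}
\newcommand{\ML}{{\rm ML}}
\newcommand{\KT}{{\rm KT}}
\newcommand{\NML}{{\rm NML}}
\newcommand{\kt}{{\rm kt}}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Estimating the Order of a Markov Chain\\
by Minimum Description Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum description length estimators of the order of a Markov
chain, based on the Krichevsky--Trofimov (Bayes) code and on the
normalized maximum likelihood code, are studied without any upper
bound on the order. Csisz\'ar and Shields showed in 2000 that such
estimators fail for independent, uniformly distributed symbols, and
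left open whether they fail for any other chain. It is shown here
that they do not: Both estimators converge almost surely to the true
order for every other stationary ergodic process on a finite
alphabet. The total odds against the true order are found to the
exact power of the sample size. For the exceptional process, the
prior penalty needed by the Bayes estimator is identified. On an
alphabet of size $m$, weights $m^{-\gamma k}$ on the order $k$ give
strong consistency if and only if $\gamma>(m-1)/4$, and for positive
$\gamma$ below this threshold the estimate grows like $2\log_m n$.
The proofs start from bounds on likelihood ratio
statistics and code lengths.
Finally, the corresponding statement for context trees is shown to
be false on an open set of sources.
\end{abstract}

\section{Introduction}

{\bf Order testing and conditional mutual information.}
Suppose that $X_1^n=(X_1,\ldots,X_n)$ is a sample from a Markov
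chain on an alphabet of size $m\geq2$. The classical way to decide
between two memory lengths $j<k$ is the likelihood ratio test
\cite{billingsley}. Its statistic can be written as,
\begin{equation}
\Delta_n^{j,k}=2(n-k)\,
I\big(\hat X_0;\hat X_{-k}^{-j-1}\,\big|\,\hat X_{-j}^{-1}\big),
\label{eq:lrt}
\end{equation}
where $\hat X_{-k}^0$ has the empirical distribution of the
$(k+1)$-blocks in the sample. So the test statistic is a multiple of
a plug-in estimate of conditional mutual information.

Kontoyiannis and Skoularidou \cite{KS} used an identity of this kind
to analyze the plug-in estimator of directed information. They split
the estimator into a sample average and a few relative entropies
between empirical and true distributions, and obtained a dichotomy.
When the information is positive, the sample average dominates and
the statistic grows linearly. When it is zero, only the relative
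entropies remain, and the law of the iterated logarithm bounds their
contribution to the statistic by $O(\log\log n)$.

\bigskip

\noindent
{\bf Estimating the order by minimum description length.}
We consider a problem in which all the orders compete at
once. The minimum description length (MDL) principle \cite{BRY}
assigns to each order $k$ a universal distribution $Q_k$, and selects,
\begin{equation}
\hat k_n=\mathop{\rm arg\,max}_{k\geq0}\; w_k\,Q_k(X_1^n).
\label{eq:est}
\end{equation}
The weights $w_k$ represent a code, or a prior, for the order; they
may all be equal to one. There are two standard choices for $Q_k$.
The Krichevsky--Trofimov (KT) distribution \cite{KT} is the mixture
of all chains of order $k$ under independent
Dirichlet$(1/2,\ldots,1/2)$ priors, and it makes (\ref{eq:est}) a
Bayes estimator. The other is Shtarkov's normalized maximum
likelihood (NML) distribution \cite{shtarkov}. In both cases
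(\ref{eq:est}) amounts to a family of likelihood ratio tests, with
thresholds supplied by the codes.

The Bayesian information criterion (BIC) is an approximation to
(\ref{eq:est}). Csisz\'ar and Shields \cite{CS} proved that BIC is
strongly consistent with no bound on the order. They also discovered
that (\ref{eq:est}) itself is not. For the {\em uniform process},
whose symbols are independent and uniformly distributed, the
estimate diverges when the weights decay slowly. Indeed, an order so
large that no context repeats describes the sample in about
$n\log m$ nats, while order zero needs about $\frac{m-1}{2}\log n$
more. Csisz\'ar \cite{csiszar} then restored consistency by
restricting the range of $k$. These two papers leave open whether
the uniform process is the only exception.

\bigskip

\noindent
{\bf Main results.}
Theorem~\ref{thm:main} shows that it is. For every other stationary
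ergodic process, and for both codes,
$$\hat k_n\to k_0\quad\mbox{a.s.},$$
where $k_0\leq\infty$ is the true order. No bound is placed on $k$,
no penalty on $k$ is needed, and the chain may be periodic or have
forbidden transitions. Theorem~\ref{thm:odds} gives the rate. Apart
from one degenerate case, the combined odds of all the wrong orders
are $n^{-d/2+o(1)}$ for an explicit integer $d$, just as if $k_0+1$
were the only competitor.

Theorem~\ref{thm:uniform} treats the uniform process. The KT
estimator with weights $w_k=m^{-\gamma k}$ is strongly consistent
there exactly when,
\begin{equation}
\gamma>\frac{m-1}{4}.
\label{eq:threshold}
\end{equation}
Hence (\ref{eq:threshold}) is necessary and sufficient for this
estimator to be consistent for all stationary ergodic processes.
Proposition~\ref{prop:trees} shows that Theorem~\ref{thm:main} does
not extend from orders to context trees.

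Section~\ref{s:LR} gives bounds on the likelihood ratio statistic
and on the two codes, and Section~\ref{s:order} states the main
results. The proofs are in the Appendix.

\bigskip

\noindent
{\bf Earlier work.}
The closest result is that of Csisz\'ar \cite{csiszar}. He proved
that the KT estimator is strongly consistent when $k$ is restricted
to be $o(\log n)$, and that the NML estimator is when
$k\leq\alpha\log_m n$ with $\alpha<1$. To our knowledge these ranges
have not been extended. Without a restriction, the Bayes estimator
is known to be consistent for Lebesgue-almost every transition
matrix of each order \cite{BRY}, but that argument does not identify
the exceptional set. For context trees, Csisz\'ar and Talata
\cite{CT} proved the consistency of the KT estimator under a depth
bound $o(\log n)$. The area is surveyed in \cite{talata}.

The form of our answer has a precedent. For hierarchical priors in
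binary regression, Diaconis and Freedman \cite{DF93,DF95} found that
consistency can fail only at the constant regression function $1/2$,
where it depends on the geometric decay rate of the weights. Their
covariates are deterministic or independent, while here the contexts
overlap and are made up of earlier responses.

\bigskip

\noindent
{\bf Different approaches.}
Most work on order estimation subtracts an explicit penalty,
proportional to $m^k$, from the log-likelihood
\cite{finesso,CS,csiszar,vanhandel}; see \cite{GvH} for other nested
models. Such a penalty eventually exceeds every possible gain in
likelihood. The MDL codes behave differently. The penalty implicit
in the KT code depends on the data, and the NML penalty never
exceeds $n\log m$. So those results do not apply to large orders here.

For these orders we use two other arguments. The KT code must guess
uniformly at each new context, and we measure the cost with the
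Hellinger martingale of Kabanov, Liptser and Shiryaev \cite{KLS},
whose use in Bayesian consistency proofs is familiar from
\cite{walker}. The NML code pays for all $m^k$ contexts. At the
critical order $k\approx\log_m n$, a non-uniform chain visits only a
polynomially small fraction of them, and the plug-in information can
gain only on the contexts that are visited.

\section{Likelihood ratios and code lengths}
\label{s:LR}

\subsection{Preliminaries}

Let $\Xp=\{X_n;\,n\geq1\}$ be a stationary ergodic process on an
alphabet $A$ of size $m\geq2$. We write $P(s)$ for the probability of
a string $s$, and $P_n=P(X_1^n)$. A string is {\em allowed} if
$P(s)>0$, and $S_k$ is the number of allowed strings of length $k$.
Logarithms are natural unless a base is shown, and $D$ denotes
relative entropy. ``Eventually'' means for all large $n$, with
probability one.

The conditional entropies $H_k=H(X_{k+1}|X_1^k)$ decrease to the
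entropy rate $H$, and $S_k\geq e^{kH}$. We have $H=\log m$ only for
the uniform process. The {\em order} $k_0$ is the least $k$ with
$H_k=H$, and $k_0=\infty$ if there is none. When $k_0$ is finite,
$\Xp$ is a Markov chain of order $k_0$, irreducible on the allowed
strings of length $k_0$. We then write $P(a|s)$ for its transition
probabilities, and $p$ for the smallest positive one.

For $k<i\leq n$, the {\em $k$-context} at time $i$ is
$X_{i-k}^{i-1}$, and its {\em follower} is $X_i$. Let $N(s,a)$ be
the number of such times with context $s$ and follower $a$. Put
$N(s)=\sum_aN(s,a)$ and $\hat P(a|s)=N(s,a)/N(s)$. Let $V_k$ be the
number of $s\in A^k$ with $N(s)>0$.

\subsection{The plug-in estimator and the likelihood ratio}

The largest probability given to $X_1^n$ by a chain of order at most
$k$, with an arbitrary initial distribution, is,
$$\ML_k=\prod_{s\in A^k,\,a\in A}\hat P(a|s)^{N(s,a)}.$$
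It is nondecreasing in $k$, and it equals 1 for $k\geq n$. For $k<n$,
the quantity $-(n-k)^{-1}\log\ML_k$ is the plug-in estimate of $H_k$.
If $k_0\leq k<n$, then,
\begin{equation}
\log\frac{\ML_k}{P_n}=\Lambda_{n,k}-\log P(X_1^k),
\quad\mbox{where}\quad
\Lambda_{n,k}=\sum_{s\in A^k}N(s)\,
D\big(\hat P(\cdot|s)\,\|\,P(\cdot|s)\big).
\label{eq:decomp}
\end{equation}
This is the decomposition of \cite{KS} in the present setting. It
shows that $0\leq\Delta_n^{j,k}\leq2\Lambda_{n,k}$ whenever
$k_0\leq j<k$. We need a bound for all $k$ simultaneously; it is
proved in Appendix~\ref{app:null}.

\begin{proposition}
\label{prop:null}
Suppose $k_0<\infty$.
\begin{itemize}
\item[$(i)$] For each fixed $k\geq k_0$,
$\Lambda_{n,k}=O(\log\log n)$ a.s.
\item[$(ii)$] There is a constant $C$ such that, eventually,
$$\Lambda_{n,k}\leq C(S_k\log\log n+\log n),
\quad\mbox{for all}\;k_0\leq k<n.$$
\end{itemize}
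\end{proposition}

Part $(i)$ is classical \cite{finesso}. For $k$ up to a small
multiple of $\log n$, a sharper form of $(ii)$ is due to van Handel
\cite{vanhandel}.

\subsection{The two codes}

The distribution $\KT_k$ is defined sequentially. It predicts each of
the first $k$ symbols uniformly. After that, in context $s$, it gives
the symbol $a$ probability $(n_a+1/2)/(N+m/2)$, where $s$ has
occurred $N$ times before as a context, $n_a$ of them with follower
$a$. Thus, for $k\leq n$,
$$\KT_k=m^{-k}\prod_{s\in A^k}\kt\big(N(s,\cdot)\big),
\qquad
\kt\big((n_a)\big)=
\frac{\Gamma(m/2)\prod_a\Gamma(n_a+1/2)}
{\Gamma(1/2)^m\,\Gamma(\sum_an_a+m/2)}.$$
Stirling's formula, applied to each context, gives a constant $C_m$
for which,
\begin{equation}
\Big|\log\frac{\KT_k}{\ML_k}+k\log m
+\frac{m-1}{2}\sum_{s:N(s)>0}\log N(s)\Big|\leq C_mV_k.
\label{eq:kt}
\end{equation}
The NML distribution is,
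$$\NML_k=\frac{\ML_k}{\Sigma_{n,k}},\qquad
\Sigma_{n,k}=\sum_{x_1^n\in A^n}\ML_k(x_1^n).$$
The sum $\Sigma_{n,k}$ is at least 1 and is nondecreasing in $k$. For
$k\geq n$, both $\KT_k$ and $\NML_k$ equal $m^{-n}$. The following
bounds are proved in Appendix~\ref{app:sigma}; estimates like the
first two also appear in \cite{csiszar}.

\begin{proposition}
\label{prop:sigma}
\begin{itemize}
\item[$(i)$] For fixed $k$,
$\log\Sigma_{n,k}\leq\frac{(m-1)m^k}{2}\log n+O(1)$.
\item[$(ii)$] For each $\delta\in(0,1)$ there is a $C$ such that, for
all large $n$ and all $k$ with $m^k\leq n^{1-\delta}$,
$$\log\Sigma_{n,k}\geq\frac{(m-1)m^k}{2}
\Big[\log\frac{n}{m^k}-C\log\log n\Big].$$
\item[$(iii)$] For all $n$ and $k$,
$\log\Sigma_{n,k}\geq(1-nm^{-k})\,n\log m$.
\end{itemize}
\end{proposition}

\section{Order estimation}
\label{s:order}

From now on the weights in (\ref{eq:est}) are positive and
nonincreasing. The maximum is then attained, and ties may be broken
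in any way.

\subsection{Non-uniform processes}

\begin{theorem}
\label{thm:main}
Let $\Xp$ be any stationary ergodic process on $A$ other than the
uniform process, and let $k_0\leq\infty$ be its order. With either
$Q_k=\KT_k$ or $Q_k=\NML_k$,
$$\hat k_n\to k_0\quad\mbox{a.s., as}\;n\to\infty.$$
\end{theorem}

Theorem~\ref{thm:main} is deduced in Appendix~\ref{app:main} from
the next, more precise result, which is proved in
Appendix~\ref{app:odds}.

\begin{theorem}
\label{thm:odds}
Suppose that $k_0<\infty$ and that $\Xp$ is not the uniform process.
Let $Q_k=\NML_k$, or let $Q_k=\KT_k$ and assume $H>0$. Then,
$$\sum_{0\leq k\leq n,\;k\neq k_0}\frac{Q_k(X_1^n)}{Q_{k_0}(X_1^n)}
=n^{-d/2+o(1)}\quad\mbox{a.s.},$$
where $d=(m-1)^2m^{k_0}$ for NML, and
$d=(m-1)(S_{k_0+1}-S_{k_0})\geq1$ for KT.
\end{theorem}

\noindent
{\bf Remarks.}
\begin{enumerate}
\item If $\{w_k\}$ is a prior on the order, the KT case of
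Theorem~\ref{thm:odds} says that the posterior probability of the
true order is $1-n^{-d/2+o(1)}$. So the entire posterior is
consistent, and not only its mode.

\item The assumption $H>0$ excludes only deterministic periodic
sequences. For these, $\KT_{k_0+1}/\KT_{k_0}\to1/m$. The posterior
does not concentrate, although its mode is still correct.

\item A chain started from any allowed string of length $k_0$ has a
law that is absolutely continuous with respect to the stationary
law. Both theorems therefore hold for such chains too.
\end{enumerate}

\subsection{The uniform process}

The next theorem is proved in Appendix~\ref{app:uniform}.

\begin{theorem}
\label{thm:uniform}
Let $\Xp$ be the uniform process, let $Q_k=\KT_k$, and write
$\gamma^*=(m-1)/4$.
\begin{itemize}
\item[$(i)$] If $w_k=O(m^{-\gamma k})$ for some $\gamma>\gamma^*$,
then $\hat k_n\to0$ a.s.
\item[$(ii)$] If $\limsup_kw_km^{\gamma^*k}>0$ then, with positive
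probability, $\hat k_n\neq0$ for infinitely many $n$.
\item[$(iii)$] If $w_k=m^{-\gamma k}$ with $0<\gamma<\gamma^*$, then
$\hat k_n/\log_mn\to2$ a.s.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm:main}, this gives:

\begin{corollary}
\label{cor:threshold}
The KT estimator with weights $w_k=m^{-\gamma k}$, $\gamma\geq0$, is
strongly consistent for every stationary ergodic process on $A$ if
and only if $\gamma>(m-1)/4$.
\end{corollary}

\noindent
{\bf Remarks.}
\begin{enumerate}
\item For example, the geometric prior $w_k=2^{-k-1}$ gives a
consistent estimator for all binary and ternary processes. On any
alphabet with four or more letters it fails for exactly one process.

\item The threshold compares two costs. Order zero pays
$\frac{m-1}{2}\log n$ for its parameters. Large orders become
competitive only near $k=2\log_mn$, where contexts stop repeating,
and there the weight costs $2\gamma\log n$.

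\item We have not determined the corresponding threshold for NML.
\end{enumerate}

\subsection{Context trees}

A {\em context tree} of depth at most $r$ is a set $T$ of strings of
length at most $r$, such that every string in $A^r$ has exactly one
suffix in $T$. As in \cite{CT}, let
$\KT_T=m^{-r}\prod_{s\in T}\kt(N(s,\cdot))$, with the counts taken
over the times $r<i\leq n$, and estimate the tree by maximizing
$\KT_T$. For independent symbols the true tree $T_0$ consists of the
empty string alone. Here the uniform process is not an isolated
exception, as we show in Appendix~\ref{app:trees}.

\begin{proposition}
\label{prop:trees}
Let $r=\lceil3\log_mn\rceil$. There are $c>0$ and a neighborhood of
the uniform distribution on $A$ such that, if the $X_i$ are
independent with a common law in that neighborhood, then eventually,
$$\max_T\KT_T\geq e^{cn}\,\KT_{T_0}.$$
\end{proposition}

\appendix

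\section{Appendix}

The positive constants $c,C$ may change from line to line. They do
not depend on $n$ or $k$. We repeatedly use the following form of
the Chernoff bound. If each of $M$ trials succeeds with conditional
probability at least $q$, given the earlier trials, then there are at
least $Mq/2$ successes, except with probability at most $e^{-Mq/8}$.

\subsection{Proof of Proposition~\ref{prop:null}}
\label{app:null}

Fix $k\geq k_0$. The successive followers of an allowed $s\in A^k$
are independent with law $P(\cdot|s)$, and the sequences belonging to
different $s$ are independent of one another. This is the usual
construction of a chain from independent stacks \cite{billingsley}.
Let $n_a(N)$ be the number of times $a$ appears among the first $N$
followers of $s$, and put,
$$G_s=\max_{a\in A}\;\max_{1\leq N\leq n}
\frac{[n_a(N)-NP(a|s)]^2}{N}.$$
Relative entropy is at most the $\chi^2$ distance. Hence,
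$$\Lambda_{n,k}\leq\frac{m}{p}\sum_sG_s,$$
where the sum is over the $S_k$ allowed strings. Part $(i)$ now
follows from the law of the iterated logarithm.

For $(ii)$, apply Hoeffding's maximal inequality on each range
$2^j\leq N<2^{j+1}$. This gives,
$$\Pr\{G_s\geq u\}\leq2m(1+\log_2n)e^{-u},\qquad u>0.$$
Therefore $E(e^{G_s/2})\leq1+2m(1+\log_2n)\leq(\log n)^2$ for large
$n$. By independence and Markov's inequality,
$$\Pr\Big\{\sum_sG_s\geq4S_k\log\log n+6\log n\Big\}\leq n^{-3}.$$
A union bound over $k<n$ and the Borel--Cantelli lemma complete the
proof.
\qed

\subsection{Proof of Proposition~\ref{prop:sigma}}
\label{app:sigma}

By (\ref{eq:kt}),
$\ML_k\leq m^k(e^{C_m}n^{(m-1)/2})^{m^k}\KT_k$. Summing over $A^n$
gives $(i)$.

For $(ii)$ we use a packing argument of the type introduced by
Rissanen \cite{rissanen}. Let,
$$N_0=\Big\lfloor\frac{nm^{-k}}{8(k+1)}\Big\rfloor,\qquad
h=2\sqrt{\frac{\log n}{N_0}},$$
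so that $N_0\geq n^{\delta/2}$ for large $n$. Let ${\cal G}$ be the
set of distributions on $A$ in which each of the first $m-1$
probabilities has the form $1/m+jh$, with $j$ an integer and
$0\leq jh\leq1/[m^2(k+1)]$. Then
$|{\cal G}|\geq[m^2(k+1)h]^{-(m-1)}$, and all the probabilities are
at least $m^{-1}[1-1/(k+1)]$.

Consider the $|{\cal G}|^{m^k}$ chains of order $k$ that start from a
fixed string and have all their transition distributions in
${\cal G}$. Divide the times after $k$ into windows of length $k+1$.
Under any of these chains, a given $s\in A^k$ fills the first $k$
places of a window with conditional probability at least $m^{-k}/e$.
Hence $N(s)\geq N_0$, except with probability at most $e^{-N_0/4}$.
By Hoeffding's inequality, the frequencies of the first $N_0$
followers of $s$ all differ from their means by less than $h/2$,
except with probability at most $2mn^{-2}$.

There are at most $n$ contexts. So, for large $n$, rounding these
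frequencies identifies the chain with probability at least $1/2$.
This gives disjoint subsets of $A^n$, one for each chain, each having
probability at least $1/2$ under its own chain. Since $\ML_k$
dominates the law of every chain,
$\Sigma_{n,k}\geq\frac12|{\cal G}|^{m^k}$. Taking logarithms and
using $k\leq\log_2n$ proves $(ii)$.

For $(iii)$, let $\Xp$ be uniform. Contexts that occur only once do
not affect $\ML_k$, so,
$$-\log\ML_k\leq(\log m)\sum_{s:N(s)\geq2}N(s)
\leq(\log m)\sum_sN(s)[N(s)-1].$$
The contexts at two different times agree with probability $m^{-k}$,
even if they overlap. The last sum therefore has mean at most
$n^2m^{-k}$. Finally, by Jensen's inequality,
$$\log\Sigma_{n,k}=n\log m+\log E(\ML_k)\geq n\log m+E(\log\ML_k),$$
which gives $(iii)$.
\qed

\subsection{Two lemmas}

Suppose $k_0<\infty$, and let $L=m^{k_0}$. By irreducibility, any
allowed string of length $k_0$ leads to any other, or back to itself,
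along an allowed path of between $1$ and $L$ steps. If $H>0$ then
$p<1$, and we set,
$$k_1=\Big\lfloor\frac{\log n}{4\log(1/p)}\Big\rfloor.$$

\begin{lemma}
\label{lem:cover}
If $k_0<\infty$ and $H>0$ then, eventually, $N(s)\geq\sqrt n$ for
every allowed string $s$ of length at most $k_1$.
\end{lemma}

\noindent
{\bf Proof.}
Each shorter allowed string is a suffix of an allowed string of
length $k_1$, so we may assume that $s$ has length $k_1$. Divide the
times $k_0<i<n$ into windows of length $L+k_1$. Given the past, an
occurrence of $s$ ends inside the next window with probability at
least $p^{L+k_1}\geq p^Ln^{-1/4}$: The chain can first reach the
initial $k_0$ symbols of $s$, and then complete $s$. There are at
least $cn/\log n$ windows. By the Chernoff bound,
$\Pr\{N(s)<\sqrt n\}\leq\exp(-n^{2/3}/8)$ for large $n$. The number
of strings is polynomial in $n$, so the Borel--Cantelli lemma applies.
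\qed

\begin{lemma}
\label{lem:hell}
Fix $\rho\in(0,1)$. Let $F_k$ be the number of times $i\leq n$ at
which,
\begin{equation}
\sum_{a\in A}\sqrt{P(a|X_1^{i-1})\,\KT_k(a|X_1^{i-1})}\leq\rho.
\label{eq:aff}
\end{equation}
Then, eventually, $\KT_k\leq n^6\rho^{2F_k}P_n$ for all $0\leq k\leq n$.
\end{lemma}

\noindent
{\bf Proof.}
The left side of (\ref{eq:aff}) is determined by $X_1^{i-1}$ and is
at most 1. It is also the conditional mean of the factor by which
$(\KT_k/P_n)^{1/2}$ changes at step $i$. So, for fixed $k$,
$(\KT_k/P_n)^{1/2}\rho^{-F_k}$ is a nonnegative supermartingale in
$n$ that starts at 1. It exceeds $n^3$ at time $n$ with probability
at most $n^{-3}$. Now sum over $k\leq n$ and over $n$.
\qed

\subsection{Proof of Theorem~\ref{thm:odds}}
\label{app:odds}

\subsubsection{Fixed orders}
\label{app:fixed}

For fixed $k$, (\ref{eq:kt}) and Proposition~\ref{prop:sigma}$(i)$
give $\log Q_k=\log\ML_k+O(\log n)$. By the ergodic theorem,
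\begin{equation}
\frac1n\log Q_k\to-H_k\quad\mbox{a.s.}
\label{eq:first}
\end{equation}
This holds for every stationary ergodic process. In particular,
$Q_k/Q_{k_0}$ is exponentially small for each $k<k_0$.

Let $d_k=(m-1)m^k$ for NML, and $d_k=(m-1)S_k$ for KT. For fixed
$k\geq k_0$ we have,
\begin{equation}
\log\frac{Q_k}{P_n}=-\frac{d_k}{2}\log n+O(\log\log n)
\quad\mbox{a.s.}
\label{eq:second}
\end{equation}
Indeed, $\log(\ML_k/P_n)=O(\log\log n)$ by (\ref{eq:decomp}) and
Proposition~\ref{prop:null}$(i)$. For NML we then apply
Proposition~\ref{prop:sigma}$(i)$ and $(ii)$. For KT we apply
(\ref{eq:kt}), noting that $N(s)/n\to P(s)$ and that only allowed
strings occur.

The sequence $d_k$ is strictly increasing for $k\geq k_0$. For KT
this is because every allowed string has an allowed extension and,
since $H>0$, some allowed string of length $k$ has at least two. Also
$d=d_{k_0+1}-d_{k_0}$. The theorem will therefore follow once we show
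that, for every $B>0$, there is a constant $K$ such that, eventually,
\begin{equation}
Q_k\leq n^{-B}P_n,\quad\mbox{for all}\;K\leq k\leq n.
\label{eq:large}
\end{equation}
To see this, take $B=d_{k_0+1}/2+2$. The orders $k\geq K$ then
contribute less to the sum than the single order $k_0+1$.

We will use two more facts. First, $P(X_1^k)\geq cp^k$. So
(\ref{eq:decomp}) and Proposition~\ref{prop:null}$(ii)$ imply that,
eventually, for all $k\geq k_0$ up to any fixed multiple of $\log n$,
\begin{equation}
\log\frac{\ML_k}{P_n}\leq C(S_k\log\log n+\log n).
\label{eq:ml}
\end{equation}
Second, since $\Xp$ is not uniform, there is an allowed string $s^*$
of length $k_0$ for which $P(\cdot|s^*)$ is not uniform.

\subsubsection{Large orders: the KT code}
\label{app:kt}

Suppose first that $k_0\leq k\leq k_1$. By Lemma~\ref{lem:cover},
eventually $V_k=S_k$, and every allowed context has $N(s)\geq\sqrt n$.
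Combining (\ref{eq:kt}) and (\ref{eq:ml}), eventually, for all such $k$,
\begin{equation}
\log\frac{\KT_k}{P_n}
\leq C(S_k\log\log n+\log n)-\frac{m-1}{4}S_k\log n
\leq-\Big(\frac{S_k}{8}-C\Big)\log n.
\label{eq:middle}
\end{equation}
As $S_k\geq e^{kH}$, this proves (\ref{eq:large}) for $k\leq k_1$.
This step did not use the assumption that $\Xp$ is not uniform.

Now let $k_1<k\leq n$. Consider an allowed string of length $k_1$
that ends with $s^*$, and the first time $i$ at which it is the
$k_1$-context. By Lemma~\ref{lem:cover}, eventually $i\leq n$ for
every such string. At time $i$, either $i\leq k$, or the $k$-context
has not occurred before. In both cases $\KT_k$ predicts uniformly,
whereas the true conditional law is $P(\cdot|s^*)$. Thus
(\ref{eq:aff}) holds with,
$$\rho=\sum_a\sqrt{P(a|s^*)/m}<1.$$
Different strings give different times. So $F_k$ is at least the
number of allowed strings of length $k_1$ that end with $s^*$.

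To count these, take any allowed string of length $k_1-L$. Extend it
on the right by $j\leq L$ symbols, to an allowed string ending with
$s^*$, and then on the left to length $k_1$. The result and the value
of $j$ determine the original string. Hence, eventually,
$$F_k\geq\frac{S_{k_1-L}}{L}\geq\frac{e^{(k_1-L)H}}{L}\geq n^c,
\quad\mbox{for all}\;k_1<k\leq n.$$
Lemma~\ref{lem:hell} now gives (\ref{eq:large}) for these $k$.

\subsubsection{Large orders: the NML code}

Since $H<\log m$, we can choose $\epsilon\in(0,1)$ with
$(1-\epsilon)\log m>H$. Let $k_2=\lfloor\log_m(n/\epsilon)\rfloor$.
If $k>k_2$, then $\ML_k\leq1$ and Proposition~\ref{prop:sigma}$(iii)$
give,
$$\NML_k\leq m^{-(1-\epsilon)n}.$$
On the other hand, $P_n=e^{-nH+o(n)}$ a.s. So (\ref{eq:large}) holds
for $k>k_2$.

Next we show that few contexts of length $k_2$ are visited. From any
allowed $s\in A^{k_0}$ the chain can reach $s^*$ within $L$ steps. So
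the conditional law of the next $L+1$ symbols is not uniform, and,
$$\max_s\sum_{y\in A^{L+1}}\sqrt{P(y|s)\,m^{-(L+1)}}<1.$$
Applying this to successive blocks of length $L+1$, we obtain an
$\eta\in(0,1)$ such that, for all $k$,
$\sum_{s\in A^k}\sqrt{P(s)m^{-k}}\leq Cm^{-\eta k}$. Therefore,
$$E(V_{k_2})\leq\sum_{s\in A^{k_2}}\min\{1,nP(s)\}
\leq\sum_{s\in A^{k_2}}\sqrt{nP(s)}\leq Cn^{1-\eta}.$$
Markov's inequality and the Borel--Cantelli lemma give
$V_{k_2}=o(n^{1-\eta/2})$ a.s.\ along the sample sizes $n=2^j$. For
$2^{j-1}<n\leq2^j$, the value of $V_{k_2}$ is at most its value at
sample size $2^j$, plus $O(j)$. This is because every context, except
those near the start of the sample, is a suffix of a context counted
at $2^j$. Hence $V_{k_2}\leq n^{1-\eta/2}$ eventually.

Since $E(\KT_{k_2}/P_n)\leq1$, we also have $\KT_{k_2}\leq n^2P_n$
eventually. Substituting both bounds in (\ref{eq:kt}), eventually,
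\begin{equation}
\log\frac{\ML_{k_2}}{P_n}\leq Cn^{1-\eta/2}\log n.
\label{eq:sparse}
\end{equation}

Put $\delta=\eta/4$ and $k_3=\lfloor(1-\delta)\log_mn\rfloor$. By
Proposition~\ref{prop:sigma}$(ii)$, for large $n$,
\begin{equation}
\log\Sigma_{n,k}\geq\frac{\delta}{4}\,m^k\log n,
\quad\mbox{for all}\;k\leq k_3.
\label{eq:sig}
\end{equation}
If $k_3<k\leq k_2$, then monotonicity in $k$, together with
(\ref{eq:sparse}) and (\ref{eq:sig}), gives eventually,
$$\log\frac{\NML_k}{P_n}
\leq\log\frac{\ML_{k_2}}{P_n}-\log\Sigma_{n,k_3}
\leq Cn^{1-\eta/2}\log n-cn^{1-\eta/4}\log n
\leq-B\log n.$$
Finally, if $k_0\leq k\leq k_3$, then (\ref{eq:ml}), (\ref{eq:sig})
and $S_k\leq m^k$ give eventually,
$$\log\frac{\NML_k}{P_n}\leq-\Big(\frac{\delta m^k}{8}-C\Big)\log n.$$
This is at most $-B\log n$ for $k\geq K$, when $K$ is large enough.
So (\ref{eq:large}) holds in all ranges.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
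\label{app:main}

If $k<k_0\leq\infty$, there is a finite $j$ with $H_j<H_k$. By
(\ref{eq:first}), eventually $\hat k_n\neq k$. This proves the
theorem when $k_0=\infty$, and rules out underestimation otherwise.
The weights are bounded and $Q_k=Q_n$ for $k\geq n$. So
Theorem~\ref{thm:odds} settles every remaining case except that of
the KT code with $k_0<\infty$ and $H=0$.

In that case the sequence is periodic, with period $q=S_{k_0}$. For
each $k\geq k_0$ the $k$-contexts correspond to the residues modulo
$q$, and each has only one possible follower. Passing from $k$ to
$k+1$ contributes a factor $1/m$ and removes one observation from one
context. If that context had $N$ observations, then,
$$\frac{\KT_{k+1}}{\KT_k}=\frac1m\cdot\frac{N-1+m/2}{N-1/2}.$$
For $k_0\leq k\leq\sqrt n$ and large $n$, we have $N\geq n/(2q)$, and
this ratio is less than $2/3$. For $k>\sqrt n$ we have
$\KT_k\leq m^{-\sqrt n}$, whereas $\KT_{k_0}\geq n^{-C}$ by
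(\ref{eq:kt}). Since the weights are nonincreasing, $\hat k_n=k_0$
eventually.
\qed

\subsection{Proof of Theorem~\ref{thm:uniform}}
\label{app:uniform}

Here $k_0=0$ and $P_n=m^{-n}$. We first claim that, for each
$\delta\in(0,1)$,
\begin{equation}
\max_{1\leq k\leq(2-\delta)\log_mn}\frac{\KT_k}{\KT_0}\to0
\quad\mbox{a.s.}
\label{eq:claim}
\end{equation}
The estimates (\ref{eq:second}) and (\ref{eq:middle}) remain valid
for the uniform process, and they cover all $k\leq k_1$.

For larger $k$ we count second visits instead of first visits. At
the second visit to a context, $\KT_k$ gives probability $3/(m+2)$ to
the earlier follower and $1/(m+2)$ to every other symbol. So
(\ref{eq:aff}) holds with,
$$\rho=\frac{\sqrt3+m-1}{\sqrt{m(m+2)}}<1,$$
and $F_k$ is at least the number of $s\in A^k$ with $N(s)\geq2$.

Let $k_1<k\leq(2-\delta)\log_mn$. Take $2M$ disjoint windows of
length $k+1$, where $M=\lfloor n/(2k+2)\rfloor$. The first $k$
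symbols of these windows form independent, uniformly distributed
contexts. While fewer than $m^k/2$ distinct contexts have appeared,
each window gives a new one with probability at least $1/2$. So,
except with probability at most $e^{-M/16}$, the first $M$ windows
give a set ${\cal B}$ of at least $b=\min\{M/4,m^k/2\}$ contexts.

While fewer than $b/2$ members of ${\cal B}$ have reappeared, each of
the last $M$ windows gives another such member with probability at
least $q=b/(2m^k)$. Hence $F_k\geq\min\{b/2,Mq/2\}$, except with a
further probability of at most $e^{-Mq/8}$. Uniformly in our range of
$k$ we have $b\geq n^c$ and, for large $n$,
$$Mq=\min\Big\{\frac{M^2}{8m^k},\frac M4\Big\}\geq n^{\delta/2}.$$
So eventually $F_k\geq n^c$ for all these $k$. Lemma~\ref{lem:hell}
and (\ref{eq:second}) now give (\ref{eq:claim}).

\subsubsection{Proof of $(i)$}

Choose $\delta$ so that $(2-\delta)\gamma>(m-1)/2$. The process
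$\sum_{k\geq1}k^{-2}\KT_k/P_n$ is a nonnegative martingale in $n$, so
its supremum $Z$ is finite a.s. Uniformly in $k>(2-\delta)\log_mn$,
$$\frac{w_k\KT_k}{P_n}\leq CZk^2m^{-\gamma k}
\leq n^{-(2-\delta)\gamma+o(1)}.$$
By (\ref{eq:second}), $\KT_0/P_n=n^{-(m-1)/2+o(1)}$. So order zero
eventually beats all these orders, and by (\ref{eq:claim}) it beats
the rest.
\qed

\subsubsection{Proof of $(ii)$}

Let $\tau$ be the first time at which the $k$-context has already
occurred as a context, and write $n_k=m^{k/2}$. The Poisson limit
theorem for long repeats, due to Zubkov and Mikhailov \cite{ZM},
states in the uniform case that, for $x>0$,
$$\Pr\{\tau\leq xn_k\}\to1-\exp\{-(1-1/m)x^2/2\},
\quad\mbox{as}\;k\to\infty.$$
Combining this with Kolmogorov's inequality, we can choose constants
$B$ and $c_0>0$ such that, for all large $k$, the following event has
probability at least $c_0$: We have $n_k<\tau\leq2n_k$, and the count
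of each letter in $X_1^{\tau-1}$ is within $B\sqrt{n_k}$ of
$(\tau-1)/m$. This event is determined by $X_1^{\tau-1}$.

Let $\tau-t$ be the earlier time with the same context, and fix an
integer $J$. Given $X_1^{\tau-1}$, with probability $m^{-J}$ we have
$X_i=X_{i-t}$ for all $\tau\leq i<\tau+J$. Suppose that both events
occur, and put $n=\tau+J-1$. Before time $\tau$, all the predictions
of $\KT_k$ are uniform. At each of the next $J$ times, the context
has been seen before, always with the follower that now occurs.
Therefore,
$$\frac{\KT_k}{P_n}\geq\Big(\frac{3m}{m+2}\Big)^J.$$
Once $\sqrt{n_k}\geq J$, the $\chi^2$ bound on relative entropy gives
$\Lambda_{n,0}\leq m^2(B+1)^2$. Since $n>n_k$, (\ref{eq:decomp}) and
(\ref{eq:kt}) yield,
$$\frac{\KT_0}{P_n}\leq Cn^{-(m-1)/2}\leq Cm^{-\gamma^*k},$$
where $C$ does not depend on $J$.

By assumption, $w_k\geq cm^{-\gamma^*k}$ for infinitely many $k$.
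Since $3m/(m+2)>1$, we can fix $J$ so that the last two displays
imply $w_k\KT_k>w_0\KT_0$ for all large $k$ of this kind. For each
such $k$,
$$\Pr\{\hat k_n\neq0\;\mbox{for some}\;n>n_k\}\geq c_0m^{-J}.$$
Letting $k\to\infty$ proves $(ii)$.
\qed

\subsubsection{Proof of $(iii)$}

Take $\delta\in(0,1)$ with $(2+\delta)\gamma<(m-1)/2$, and let
$k^+=\lceil(2+\delta)\log_mn\rceil$. The probability that
$X_1^{2^j}$ contains a repeated string of length
$\lceil(2+\delta)\log_m2^{j-1}\rceil$ is at most $C2^{-\delta j}$.
So eventually no $k^+$-context repeats, and $\KT_k=P_n$ for all
$k\geq k^+$. As the weights are strictly decreasing,
$\hat k_n\leq k^+$.

Moreover, $w_{k^+}\KT_{k^+}/P_n\geq cn^{-(2+\delta)\gamma}$. By
(\ref{eq:second}) and (\ref{eq:claim}), this eventually exceeds
$w_k\KT_k/P_n$ for every $k\leq(2-\delta)\log_mn$. Since $\delta$ can
be arbitrarily small, the result follows.
\qed

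\subsection{Proof of Proposition~\ref{prop:trees}}
\label{app:trees}

Assume that all the letter probabilities lie between $1/(2m)$ and
$p_+=m^{-5/6}$. The $r$-contexts at two different times agree with
probability at most $p_+^r\leq n^{-5/2}$. The dyadic argument just
used shows that, eventually, all the $r$-contexts are distinct.

Let ${\cal S}$ be the set of strings $s$ with $P(s)\leq1/(8n)$, all
of whose proper suffixes have probability greater than $1/(8n)$. For
large $n$ this is a context tree of depth at most $r$. Its members
have $P(s)\geq1/(16mn)$ and length at least $c\log n$. Call
$s\in{\cal S}$ {\em good} if it is the context at exactly two times
in $(r,n]$, with the same follower at both. Let $Y$ be the number of
good strings. Form $T$ by keeping the good strings and refining all
the other members of ${\cal S}$ to depth $r$. Then, eventually,
\begin{equation}
\KT_T=m^{-n}\Big(\frac{3m}{m+2}\Big)^Y.
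\label{eq:tree}
\end{equation}

To bound $E(Y)$, choose $t_0$ so that
$4\sum_{t>t_0}p_+^{t-1}\leq1/8$. Let ${\cal S}'$ consist of the
members of ${\cal S}$ that have no period of length at most $t_0$.
The remaining members have total probability at most
$t_0p_+^{c\log n-t_0}$, which tends to zero. So
$\sum_{s\in{\cal S}'}P(s)\geq1/2$ for large $n$.

Fix $s\in{\cal S}'$, a letter $a$, and two times in $(r,n]$ that are
more than $3r$ apart. Condition on context $s$ and follower $a$
occurring at both times, an event of probability $P(s)^2P(a)^2$.
Further occurrences of $s$ that avoid the conditioned symbols have
expected number at most $nP(s)\leq1/8$. An occurrence that meets
them is a shift, by some distance $t\geq1$, of one of the two given
occurrences. It is impossible if $t\leq t_0$, and otherwise it has
probability at most $p_+^{t-1}$. So $s$ is good with conditional
probability at least $3/4$. There are at least $n^2/3$ pairs of
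times, and hence,
$$E(Y)\geq\frac34\cdot\frac{n^2}{3}
\sum_{s\in{\cal S}'}P(s)^2\sum_aP(a)^2\geq\frac{n}{128m^2}.$$
Changing one symbol changes $Y$ by at most $2(r+1)$. By the bounded
differences inequality, eventually $Y\geq n/(256m^2)$.

Finally, $\KT_{T_0}=e^{-nH+o(n)}$ a.s. In view of (\ref{eq:tree}),
the result follows on any neighborhood in which the above bounds on
the letter probabilities hold and,
$$\log m-H<\frac{1}{512m^2}\log\frac{3m}{m+2}.$$
\qed

\end{document}
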